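\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\doc}{\noindent{\bf Proof. }}
\newcommand{\pt}[1]{\medskip\noindent\textbf{#1} }

\begin{document}

\begin{center}
{\Large\bf Operator estimates in homogenization\\[0.2cm]
of elliptic operators\\[0.2cm] with arbitrary measurable coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\em Abstract.}
{\small Let $A$ be a divergence-form elliptic operator of order $2m\ge2$ whose coefficients are only bounded and measurable. No periodicity, stationarity or separation of scales is assumed. We prove that for every $\e\in(0,1]$ there is an elliptic differential operator $\hat A$ of the same form, with coefficients constant on the cells of the cubic lattice of step $\e$, such that
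$\|(A+1)^{-1}-(\hat A+1)^{-1}\|_{L^2\to L^2}\le C\e^{\kappa}$.
The constants $C$ and $\kappa>0$ are uniform over the ellipticity class, and the ellipticity constants of $\hat A$ can be taken as close to those of $A$ as one wishes. The same operator $\hat A$ serves for the whole space and for the Dirichlet problem in every bounded Lipschitz domain. The fluxes are approximated weakly at the same rate. Thus the $G$-compactness theorem holds with a power rate, and no bound better than a power is possible.}

\section{Introduction}

The notion of $G$-convergence goes back to Spagnolo \cite{Sp}, who proved that the symmetric second order operators with given ellipticity constants form a compact set with respect to convergence of resolvents. Murat and Tartar \cite{MT} removed the symmetry, and Zhikov, Kozlov, Oleinik and Kha T'en Ngoan \cite{ZKOK} treated operators of any even order. These theorems ask nothing of the coefficients beyond measurability, but they contain no rate.

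Rates are known when the coefficients have some structure. For $\e$-periodic second order operators, estimates of order $\e$ for the difference of resolvents in the operator norm were obtained in \cite{BS}, \cite{ZP}. For operators of order $2m$ see \cite{KS} and the paper of Pastukhova \cite{P}, which is our starting point. Two further aims are named in \cite{P}: boundary value problems, and coefficients that are not purely periodic. For the first see \cite{Su}, \cite{NSX}. For the second there are now estimates for piecewise locally periodic coefficients \cite{Se}, for coefficients with infinitely many periodic scales \cite{SXZ}, and for random coefficients \cite{AKM}, \cite{AKL}. In all these works the hypotheses say at which scales the medium looks homogeneous.

We ask what remains when there is no such hypothesis. Given an arbitrary measurable elliptic matrix and a length $\e$, can one erase all its details finer than $\e$ and change the resolvent only by a power of $\e$? The new operator is required to be again a differential operator with uniformly elliptic coefficients. This is the problem of upscaling without separation of scales.

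By $G$-compactness, the best possible error tends to zero with $\e$, uniformly over the class, but compactness gives no rate. The classical recipe, which solves a Dirichlet problem in each cell, has a resonance error that need not tend to zero \cite{HW}. The methods of \cite{BL}, \cite{MP} achieve sharp rates for arbitrary coefficients, but their coarse models are not differential operators with a local coefficient. In \cite{GP} such a model is compressed to a local coefficient under a criterion that has to be checked a posteriori. The coarse-graining theory of \cite{AK} bounds the error by the defects of homogenization at the different scales, and these need not be small for a general medium. For scalar second order equations in the plane, or under a Cordes-type condition, coarse models were built from global harmonic coordinates in \cite{OZ}, \cite{DDO}. That approach needs these coordinates to be invertible, which fails in general for $d\ge3$.

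We prove that the answer is affirmative, for every dimension and every order, and without symmetry. To our knowledge, this was not known even for scalar second order equations in three dimensions.

The proof uses $G$-compactness with one fixed accuracy only, and gains the power rate by making errors cancel. Its main step concerns a single linear functional of the solution operator, and rests on an alternative. Either the functional is sensitive to the local means of the solutions, and then a small change of the effective constants outweighs all the errors. Or it is insensitive, and then its size drops by a fixed factor on passing to smaller cubes. Iteration gives geometric decay.

Several tools are borrowed. The use of compactness to obtain a fixed gain, followed by iteration, is in the spirit of Avellaneda and Lin \cite{AL}. Finite-dimensional approximation of local solution spaces comes from \cite{BH}, \cite{BL}. The passage from one functional to all of them is Blackwell's approachability argument \cite{Bl}. A related idea, to simplify a graph edge by edge while keeping its response on a given subspace, appears in \cite{LS}.

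\section{Main results}

\pt{2.1.} Let $d,m\ge1$. All functions are real-valued. We write $\nabla^m u=\{D^\alpha u\}_{|\alpha|=m}\in\R^p$, where $p$ is the number of multi-indices of length $m$. For $p\times p$ matrices, $a^*$ is the transpose, and $a\cdot b$ and $|a|$ are the Euclidean scalar product and norm.

\begin{definition}
For $0<\lambda_0\le\lambda_1$, let $\M(\lambda_0,\lambda_1)$ be the set of $p\times p$ matrices $a$ such that
\begin{equation}\label{ell}
a\zeta\cdot\zeta\ge\lambda_0|\zeta|^2,\qquad a\zeta\cdot\zeta\ge\lambda_1^{-1}|a\zeta|^2\qquad\forall\zeta\in\R^p .
\end{equation}
The class $\E(\lambda_0,\lambda_1)$ consists of the measurable matrices $a(x)$ with values in $\M(\lambda_0,\lambda_1)$.
\end{definition}

Every bounded and uniformly positive definite matrix belongs to such a class. The class is invariant under transposition, and for symmetric matrices (\ref{ell}) means $\lambda_0I\le a\le\lambda_1I$. With $a=\{a_{\alpha\beta}\}$ we associate the operator
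\[
A=(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha\big(a_{\alpha\beta}(x)D^\beta\big).
\]
For an open set $\Omega$ and $f\in L^2(\Omega)$, the function $u=(A+1)^{-1}f$ is defined by
\[
u\in H^m_0(\Omega),\qquad \int_\Omega(a\nabla^m u\cdot\nabla^m\vp+u\vp)\,dx=\int_\Omega f\vp\,dx\quad\forall\vp\in H^m_0(\Omega).
\]

Fix $\sigma\in(0,\lambda_0)$, as small as desired, and put
\[
\M=\M(\lambda_0,\lambda_1),\qquad \M'=\M(\lambda_0-\sigma,\lambda_1+\sigma).
\]
The corresponding classes of matrices on a set $O$ are denoted by $\E(O)$ and $\E'(O)$. The compact set $\M$ lies in the interior of $\M'$. In the \emph{symmetric case} all these classes are restricted to symmetric matrices, and we treat the two cases together. Unless stated otherwise, constants depend only on $d,m,\lambda_0,\lambda_1,\sigma$.

\pt{2.2.} Let $Y=[0,1)^d$. The main result is as follows.

\begin{theorem}\label{T1}
For every $a\in\E(\R^d)$ and every $\e\in(0,1]$ there is a matrix $\hat a\in\E'(\R^d)$, constant on each cell $\e(z+Y)$, $z\in\mathbb Z^d$, and symmetric if $a$ is symmetric, with the following property. Let $\Omega$ be the whole space or a bounded Lipschitz domain, and let $\hat A$ be the operator with the matrix $\hat a$. Then
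\begin{equation}\label{main}
\|(A+1)^{-1}-(\hat A+1)^{-1}\|_{L^2(\Omega)\to L^2(\Omega)}\le C\e^\kappa,
\end{equation}
\begin{equation}\label{flux}
\|a\nabla^m(A+1)^{-1}-\hat a\nabla^m(\hat A+1)^{-1}\|_{L^2(\Omega)\to (H^1(\Omega))'}\le C\e^\kappa .
\end{equation}
The constants $C$ and $\kappa>0$ depend only on $d,m,\lambda_0,\lambda_1,\sigma$ and $\Omega$.
\end{theorem}

Together, (\ref{main}) and (\ref{flux}) measure the distance between $A$ and $\hat A$ in the sense of the strong $G$-convergence of \cite{ZKOK}. We show in Section 7 that (\ref{main}) is false for $\kappa>2m$.

Theorem \ref{T1} follows from a local statement. All cubes below have edges parallel to the axes, and their boundaries are ignored. The side of $Q$ is $\ell(Q)$, and $LQ$ is the concentric cube of side $L\ell(Q)$. Dividing $Q$ into $2^{kd}$ equal cubes gives its \emph{subcubes of generation $k$}. The word ``subcube'' always refers to one of these, with $k\ge0$.

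Let $O$ be a cube and $b\in\E'(O)$. A \emph{$b$-field} in $O$ is a vector $U=\nabla^m u$, $u\in H^m(O)$, such that $\int_O bU\cdot\nabla^m\chi\,dx=0$ for all $\chi\in H^m_0(O)$. For $\vp\in H^m(O)$, let $U_b[\vp]$ be the $b$-field with $u\in\vp+H^m_0(O)$. The Dirichlet-to-Neumann form of $b$ is
\[
\Lambda_b(\vp,\psi)=\int_O b\,U_b[\vp]\cdot\nabla^m\psi\,dx .
\]
It depends only on the boundary data of $\vp$ and $\psi$.

\begin{theorem}\label{T2}
There are $C,\kappa_0>0$ with the following property. Let $Q$ be a cube, $O=3Q$, $a\in\E'(O)$ and $a|_Q\in\E(Q)$. For every integer $j\ge0$ there is $b\in\E'(O)$, equal to $a$ outside $Q$ and constant on each subcube of $Q$ of generation $j$, such that
\begin{equation}\label{loc}
|\Lambda_b(\vp,\psi)-\Lambda_a(\vp,\psi)|\le C2^{-\kappa_0 j}\|\nabla^m\vp\|_{L^2(O)}\|\nabla^m\psi\|_{L^2(O)}
\end{equation}
for all $\vp,\psi\in H^m(O)$.
\end{theorem}

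Sections 3 and 4 contain the preliminaries. The main step is made in Section 5, and both theorems are proved in Section 6.

\section{Cell problems}

\pt{3.1.} We write $\|U\|_S$ for the norm in $L^2(S)$, $[U]_S=|S|^{-1/2}\|U\|_S$, and $\av{U}_S$ for the mean value over $S$.

For $b,b'\in\E'(O)$ we have $\|U_b[\vp]\|_O\le C\|\nabla^m\vp\|_O$ and
\begin{equation}\label{id}
\Lambda_{b'}(\vp,\psi)-\Lambda_b(\vp,\psi)=\int_O(b'-b)\,U_{b'}[\vp]\cdot U_{b^*}[\psi]\,dx .
\end{equation}
Indeed, both forms may be computed with $U_{b^*}[\psi]$ in place of $\nabla^m\psi$, and in the second one $U_b[\vp]$ may then be replaced by $U_{b'}[\vp]$. If $b'=b$ outside $Q\subset O$, then $U_{b'}[\vp]-U_b[\vp]$ is a linear function of the restriction of $U_b[\vp]$ to $Q$, and
\begin{equation}\label{pert}
\|U_{b'}[\vp]-U_b[\vp]\|_O\le C\|U_b[\vp]\|_Q .
\end{equation}

We use the Caccioppoli and Meyers inequalities in their higher-order form, see \cite{Ba}. There is $q\in(2,4)$ such that every $b$-field $U=\nabla^mu$ in $3Q$ satisfies
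\begin{equation}\label{CM}
\|U\|_Q\le C\ell(Q)^{-m}\|u\|_{2Q},\qquad \av{|U|^q}_{2Q}^{1/q}\le C[U]_{3Q},
\end{equation}
and similarly for other pairs of concentric cubes. Put $\gamma=1-2/q\in(0,1/2)$. By H\"older's inequality,
\begin{equation}\label{small}
\|U\|_S^2\le C(|S|/|Q|)^\gamma\|U\|_{3Q}^2,\qquad S\subset2Q .
\end{equation}

We also need the Meyers estimate up to the boundary, see \cite{BMMM}. For a bounded Lipschitz domain $\Omega$ there is $q_\Omega>2$ such that, for all operators with matrices in $\E'(\Omega)$, the Dirichlet problem is uniformly well posed from $W^{-m,r}(\Omega)$ to $W^{m,r}_0(\Omega)$, $2\le r\le q_\Omega$. We take $q$ so close to $2$ that this holds in a cube with $r=q$.

\pt{3.2.} A sequence $a_n\in\E'(Y)$ \emph{strongly $G$-converges} to $a$ if, for every $f\in H^{-m}(Y)$, the solutions $u_n\in H^m_0(Y)$ of $A_nu_n=f$ and the fluxes $a_n\nabla^mu_n$ converge weakly to $u=A^{-1}f$ and $a\nabla^mu$. The following facts are classical, see \cite{ZKOK}, and \cite{MT} for $m=1$.

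\begin{itemize}
\item[(G1)] The classes $\E(Y)$ and $\E'(Y)$ are compact and metrizable for this convergence. It is implied by convergence in $L^1$, and it is preserved by transposition and by restriction to a smaller cube.
\item[(G2)] If $a_n\to a$ and the $a_n$-fields $U_n$ converge weakly in $L^2$ to $U$, then $a_nU_n\rightharpoonup aU$. In particular, $U$ is an $a$-field.
\item[(G3)] If, in addition, $v_n\rightharpoonup v$ in $H^m$, then $a_nU_n\cdot\nabla^mv_n\to aU\cdot\nabla^mv$ in the sense of distributions.
\end{itemize}
Here (G3) follows from the Leibniz formula and Rellich's theorem. The same argument gives convergence of the energy densities of the $u_n$. By weak lower semicontinuity, this shows that both inequalities (\ref{ell}) pass to the limit, as in \cite{MT}.

Fix a metric $\varrho_Y$ for this convergence on $\E'(Y)$ such that $\varrho_Y(a^*,b^*)=\varrho_Y(a,b)$. By translation and dilation it gives a metric $\varrho_P$ on $\E'(P)$ for every cube $P$.

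The first lemma says that every medium is nearly homogeneous, in most places, at one of a bounded number of scales.

\begin{lemma}\label{L1}
For every odd $L$ and every $\theta\in(0,1/2]$ there is $K=K(L,\theta)$ with the following property. For every cube $Q$ and every $a\in\E(Q)$ there are $k$, $1\le k\le K$, and a family $\mathcal G$ of subcubes of generation $k$, of total measure at least $(1-\theta)|Q|$, such that each $P\in\mathcal G$ satisfies
\begin{equation}\label{good}
LP\subset Q,\qquad \varrho_P(a,a_P)<\theta,\qquad\varrho_{LP}(a,a_P)<\theta
\end{equation}
with some constant matrix $a_P\in\M$.
\end{lemma}

\doc Let $Q=Y$ and fix $a$. If $x$ is an interior Lebesgue point of $a$ with $a(x)\in\M$, then, by (G1), all sufficiently small subcubes containing $x$ satisfy (\ref{good}) with $a_P=a(x)$. Hence $k$ and $\mathcal G$ exist for this $a$. With $k$, $\mathcal G$ and the matrices $a_P$ fixed, conditions (\ref{good}) hold in a neighbourhood of $a$ in $\E(Y)$. Finitely many such neighbourhoods cover $\E(Y)$. The lemma is proved.

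\begin{lemma}\label{L2}
There is a nondecreasing function $\omega$ with $\omega(\theta)\to0$ as $\theta\to0$ and with the following property. If $a,b\in\E'(P)$, $\varrho_P(a,b)\le\theta$, $U$ is an $a$-field and $V$ is a $b^*$-field in $P$, then
\[
\Big|\int_P(a-b)U\cdot V\,dx\Big|\le\omega(\theta)\,|P|^{1/2-1/q}\|U\|_{L^q(P)}\|V\|_P .
\]
\end{lemma}

\doc Let $P=Y$. Consider sequences with $\varrho_Y(a_n,b_n)\to0$ and $\|U_n\|_{L^q}=\|V_n\|_{L^2}=1$. Along a subsequence, $a_n$ and $b_n$ have a common limit $a$, and $U_n\rightharpoonup U$, $V_n\rightharpoonup V$. By (G3), both $a_nU_n\cdot V_n$ and $U_n\cdot b_n^*V_n$ converge to $aU\cdot V$ in the sense of distributions. They are bounded in $L^r(Y)$, where $1/r=1/q+1/2<1$. Hence their integrals have the same limit. The lemma is proved.

\section{On replacement of coefficients by constants}

\begin{definition}
Let $a\in\E(Q)$. A matrix $b\in\E'(Q)$ is a \emph{$\theta$-replacement} of $a$ in $Q$ if there is an at most countable family of disjoint subcubes $P$ of $Q$, called \emph{patches}, such that $b$ is constant on each patch, $\varrho_P(a,b)\le\theta$ for each patch, and $b=a$ outside the patches. The family may be empty.
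\end{definition}

Suppose that on the patches $U$ is a field for one of the matrices $a,b$, and $V$ is a field for the transpose of the other. Lemma \ref{L2} and H\"older's inequality for sums give
\begin{equation}\label{patch}
\Big|\int_Q(b-a)U\cdot V\,dx\Big|\le\omega(\theta)\,|Q|^{1/2-1/q}\|U\|_{L^q(Q)}\|V\|_Q .
\end{equation}
It is important that this bound does not depend on the number or the sizes of the patches.

\begin{lemma}\label{L3}
For every $\eta\in(0,1)$ there are an odd $L\ge11$ and $\theta_0\in(0,1)$ with the following property. Let $a\in\E(LP)$ and $\varrho_{LP}(a,a_P)\le\theta_0$ for a constant matrix $a_P\in\M$. Let $b$ be a $\theta_0$-replacement of $a$ in each of the $L^d$ translates of $P$ that make up $LP$. Then every $b$-field $U$ in $LP$ satisfies
\begin{equation}\label{str1}
[U]_{3P}\le C|\av U_P|+\eta[U]_{LP},
\end{equation}
where $C$ does not depend on $\eta$. If, moreover, $b$ is constant on $P$, then
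\begin{equation}\label{str2}
[U-\av U_P]_P\le\eta[U]_{LP}.
\end{equation}
\end{lemma}

\doc Let $P=Y$ and fix $L$. Consider sequences $a_n$, $b_n$ that satisfy the hypotheses with $\theta_0=\theta_n\to0$, and $b_n$-fields $U_n=\nabla^mu_n$ with $[U_n]_{LP}=1$. Subtracting polynomials of degree less than $m$ and passing to a subsequence, we may assume that $u_n\rightharpoonup u$ in $H^m(LP)$, that $a_n$ $G$-converges to a constant matrix $\bar a$, and that $b_n$ $G$-converges to some $b$.

We claim that $b=\bar a$. Let $D$ be a subcube of one of the translates of $P$. Let $\vp,\psi$ be polynomials with constant $\nabla^m\vp=\zeta$ and $\nabla^m\psi=\zeta'$, and consider the Dirichlet-to-Neumann forms on $D$. We show that
\begin{equation}\label{onD}
\Lambda_b(\vp,\psi)=|D|\,\bar a\zeta\cdot\zeta' .
\end{equation}
Only finitely many subcubes contain $D$. If one of them is a patch of $b_n$ for infinitely many $n$, then $b=\bar a$ on it, and (\ref{onD}) holds. Otherwise, for large $n$ all patches that meet $D$ lie in $D$. Then (\ref{id}), (\ref{patch}) and the Meyers estimate in $D$ give $\Lambda_{b_n}(\vp,\psi)-\Lambda_{a_n}(\vp,\psi)\to0$, and (\ref{onD}) follows from (G2). Now let $D$ shrink to a Lebesgue point $x$ of $b$. Then $|D|^{-1}\Lambda_b(\vp,\psi)\to b(x)\zeta\cdot\zeta'$, and the claim follows.

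By (G2), $U=\nabla^mu$ is a field for the constant matrix $\bar a$, with $[U]_{LP}\le1$. The interior estimates for equations with constant coefficients give
\[
\sup_{5P}|U-\av U_P|\le C/L .
\]
Since $u_n\to u$ strongly in $L^2$, the Caccioppoli and Poincar\'e inequalities yield
\[
\limsup_{n\to\infty}\,[U_n]_{3P}\le C[U]_{5P}\le C|\av U_P|+C/L,
\]
and $\av{U_n}_P\to\av U_P$. If each $b_n$ is constant on $P$, then $U_n$ is bounded in $H^1_{\rm loc}(P)$, and it is bounded in $L^q(P)$ by (\ref{CM}). Hence $U_n\to U$ strongly in $L^2(P)$, and
\[
\limsup_{n\to\infty}\,[U_n-\av{U_n}_P]_P\le C/L .
\]
The constants here do not depend on $L$. Choose $L$ so that $C/L\le\eta/2$. If (\ref{str1}) or (\ref{str2}) failed for arbitrarily small $\theta_0$, we would have a contradiction. The lemma is proved.

\medskip
Inequality (\ref{str1}) says that $U|_{3P}$ is a bounded linear function of the pair $(\av U_P,\eta U)$, regarded as an element of the Hilbert space $\R^p\oplus L^2(LP)^p$ with the normalized measure on $LP$. Extend this function to the whole space by orthogonal projection. We obtain linear maps $\Phi$ and $\Theta$, depending on $b$ and $P$, such that every $b$-field in $LP$ splits as
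\begin{equation}\label{split}
U|_{3P}=\Phi\av U_P+\Theta U,\qquad [\Phi\zeta]_{3P}\le C|\zeta|,\qquad[\Theta U]_{3P}\le C\eta[U]_{LP}.
\end{equation}
The hypotheses of Lemma \ref{L3} are invariant under transposition, so $b^*$-fields have a splitting of the same kind.

\section{Discrepancy in one functional}

\pt{5.1.} We first choose the parameters. Given $\eta\in(0,1)$, take in turn:
\begin{itemize}
\item $L$ and $\theta_0$ from Lemma \ref{L3}, with $\theta_0$ so small that $\omega(\theta_0)\le\eta$;
\item $\tau>0$ such that $a_0+c\in\M'$ and $\varrho_Y(a_0,a_0+c)\le\theta_0/2$ whenever $a_0\in\M$ and $|c|\le\tau$ (with $c$ symmetric in the symmetric case);
\item $\theta\in(0,\theta_0/2]$ such that $\omega(\theta)\le\eta\tau$ and $\theta^\gamma\le\eta$;
\item $K=K(L,\theta)$ from Lemma \ref{L1}.
\end{itemize}
In this section the constants $C,C_0,C_1$ do not depend on $\eta$, nor on these parameters.

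A replacement in $Q$ has \emph{depth $n$} if its patches cover $Q$ up to a null set and, for every integer $j\ge0$, the patches of side less than $2^{-K(n+j)}\ell(Q)$ have total measure at most $2^{-j}|Q|$. Depth $n$ implies depth $n+1$. Replacements of depth $n$ in all subcubes of one generation $k\le K$ combine to a replacement of depth $n+1$ in $Q$.

Every $a\in\E(Q)$ has a $\theta$-replacement of depth $0$. Indeed, apply Lemma \ref{L1}, put $b=a_P$ on the cubes $P\in\mathcal G$, and repeat the procedure in each remaining subcube of generation $k$. After $j$ rounds the uncovered measure is at most $2^{-j}|Q|$, and the patches made so far have side at least $2^{-Kj}\ell(Q)$.

\pt{5.2.} Fix a cube $O$ and finitely many pairs $\vp_i,\psi_i\in H^m(O)$. For $b\in\E'(O)$ put
\[
F(b)=\sum_i\Lambda_b(\vp_i,\psi_i),\qquad \mu_b=\sum_iU_{b^*}[\psi_i]\otimes U_b[\vp_i].
\]
In the symmetric case we assume that the tensor $\sum_i\psi_i\otimes\vp_i$ is symmetric, so that $\mu_b$ is symmetric too. For $S\subset O$, let $N(b,S)$ be the trace norm of the restriction of $\mu_b$ to $L^2(S)^p\otimes L^2(S)^p$. This is the minimum of $\sum_i\|V_i\|_S\|U_i\|_S$ over all representations $\sum_iV_i\otimes U_i$ of the restriction. It measures how strongly $F$ can react to a change of the coefficients in $S$.

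\begin{lemma}\label{L4}
If $\eta$ is small enough, there is $C_0$ with the following property. Let $3Q\subset O$, $a\in\E'(O)$ and $a|_Q\in\E(Q)$. For every $n\ge0$ there is a matrix $b$, equal to $a$ outside $Q$, which is a $\theta_0$-replacement of $a$ of depth $n$ in $Q$ and satisfies
\begin{equation}\label{one}
F(b)-F(a)\le C_02^{-n}N(a,3Q).
\end{equation}
\end{lemma}

Note that (\ref{one}) is one-sided, and that $b$ depends on $F$.

\medskip
\doc We use induction on $n$, for all $Q$ and $a$ at once. By scaling, let $|Q|=1$. If $N(a,3Q)=0$, then, by (\ref{id}) and (\ref{pert}), no change of $a$ in $Q$ affects $F$, and any replacement of depth $0$ will do. Otherwise normalize $F$ so that $N(a,3Q)=1$. The singular value decomposition gives
\[
\mu_a|_{3Q}=\sum_is_iV_i\otimes U_i,\qquad s_i>0,\quad\sum_is_i=1,\quad\|U_i\|_{3Q}=\|V_i\|_{3Q}=1.
\]
The vectors $U_i$ and $V_i$ are linear combinations of the original fields, so they extend to an $a$-field and an $a^*$-field in $O$.

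For $b\in\E'(O)$ equal to $a$ outside $Q$, let $U_i^b$ and $V_i^b$ be the $b$-field and the $b^*$-field in $O$ with the same boundary data as $U_i$ and $V_i$. On $3Q$ they depend linearly on the restrictions of $U_i$ and $V_i$ to $3Q$. By (\ref{pert}) and (\ref{CM}), they are bounded by $C$ in $L^2(3Q)$ and in $L^q(2Q)$. For any two such matrices $b,b'$ we have
\begin{equation}\label{rep}
\mu_b|_{3Q}=\sum_is_iV_i^b\otimes U_i^b,\qquad
F(b')-F(b)=\sum_is_i\int_Q(b'-b)U_i^{b'}\cdot V_i^b\,dx .
\end{equation}
In particular, $F(b)-F(a)\le C_0$ for all such $b$. This defines $C_0$ and settles the case $n=0$.

Assume that the lemma holds for $n$. Apply Lemma \ref{L1} to $a$ in $Q$. Let $\mathcal P$ be the set of all subcubes of the resulting generation $k$, and let $\mathcal G\subset\mathcal P$ be the family satisfying (\ref{good}). Call $b$ \emph{admissible} if $b=a$ outside $Q$ and $b$ is a $\theta_0$-replacement of $a$ in each cube of $\mathcal P$. Lemma \ref{L3} applies to every admissible $b$ and every $P\in\mathcal G$. We shall often use the inequalities
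\begin{equation}\label{sum}
\sum_{P\in\mathcal G}|P|\,[U]_{LP}^2\le\|U\|_Q^2,\qquad\sum_{P\in\mathcal P}|P|\,|\av U_P|^2\le\|U\|_Q^2 .
\end{equation}

\medskip
$1^\circ$ \emph{The local means hardly change.} We claim that for admissible $b$
\begin{equation}\label{means}
\sum_{P\in\mathcal P}|P|\,\Big(|\av{U_i^b-U_i}_P|^2+|\av{V_i^b-V_i}_P|^2\Big)\le C\eta^2 .
\end{equation}
Let $\Psi$ be a vector that is constant on each $P\in\mathcal P$, vanishes outside $Q$, and has $\|\Psi\|_Q=1$. Define $W=\nabla^mw$, $w\in H^m_0(O)$, by
\[
\int_Ob\nabla^m\chi\cdot W\,dx=\int_O\Psi\cdot\nabla^m\chi\,dx\qquad\forall\chi\in H^m_0(O).
\]
Then $\|W\|_O\le C$, and $W$ is a $b^*$-field in each $P\in\mathcal P$, hence in each patch. Since $\int_O bU_i^b\cdot W=\int_O aU_i\cdot W=0$, we have
\[
\int_Q\Psi\cdot(U_i^b-U_i)\,dx=\int_Ob(U_i^b-U_i)\cdot W\,dx=-\int_Q(b-a)U_i\cdot W\,dx .
\]
By (\ref{patch}), the last integral is at most $C\omega(\theta_0)\le C\eta$ in absolute value. Duality gives (\ref{means}) for $U_i$, and transposition gives it for $V_i$.

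Introduce the $p\times p$ matrices
\[
m_P(b)=\sum_is_i\av{V_i^b}_P\otimes\av{U_i^b}_P,\qquad m_P=m_P(a),
\]
and the number
\[
\mathcal S=\sum_{P\in\mathcal G}|P|\,|m_P| .
\]
In the symmetric case $m_P$ is symmetric. By (\ref{sum}) and (\ref{means}), for admissible $b$,
\begin{equation}\label{mP}
\sum_{P\in\mathcal G}|P|\,|m_P(b)|\le\mathcal S+C\eta .
\end{equation}
We distinguish the cases $\mathcal S\ge C_1\eta$ and $\mathcal S<C_1\eta$, where $C_1$ is chosen in the next step.

\medskip
$2^\circ$ \emph{If $\mathcal S\ge C_1\eta$, the functional can be decreased.} Let $b_0$ be equal to $a_P$ on each $P\in\mathcal G$, to a $\theta$-replacement of depth $0$ in each of the other cubes of $\mathcal P$, and to $a$ outside $Q$. It is a $\theta$-replacement in $Q$, so (\ref{rep}) and (\ref{patch}) give
\begin{equation}\label{b0}
F(b_0)-F(a)\le C\omega(\theta)\le C\eta\tau .
\end{equation}
Let $b=b_0+c_P$ on $P\in\mathcal G$ and $b=b_0$ elsewhere, where $c_P=-\tau m_P/|m_P|$, and $c_P=0$ if $m_P=0$. By the choice of $\tau$ and $\theta$, the matrix $b$ is admissible. It is a $\theta_0$-replacement of depth $1$ in $Q$, and hence of depth $n+1$. By (\ref{rep}),
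\[
F(b)-F(b_0)=\sum_is_i\sum_{P\in\mathcal G}\int_Pc_PU_i^b\cdot V_i^{b_0}\,dx .
\]
Since $b$ is constant on $P\in\mathcal G$, inequality (\ref{str2}) allows us to replace $U_i^b$ here by $\av{U_i^b}_P$. The error is at most
\[
\tau\eta\sum_is_i\sum_{P\in\mathcal G}|P|\,[U_i^b]_{LP}\,[V_i^{b_0}]_P\le C\tau\eta .
\]
By (\ref{means}), with another error $C\tau\eta$ we can replace $\av{U_i^b}_P$ and $\av{V_i^{b_0}}_P$ by $\av{U_i}_P$ and $\av{V_i}_P$. What remains is $\sum_{P\in\mathcal G}|P|\,c_P\cdot m_P=-\tau\mathcal S$. Together with (\ref{b0}), this gives
\[
F(b)-F(a)\le\tau(C\eta-\mathcal S).
\]
Take for $C_1$ the constant in this inequality. Then $F(b)-F(a)\le0$, and (\ref{one}) holds for $n+1$.

\medskip
$3^\circ$ \emph{If $\mathcal S<C_1\eta$, the functional is small on the subcubes.} Let $b$ be admissible and $P\in\mathcal G$. Insert the splitting (\ref{split}) of $U_i^b$ and $V_i^b$ into the first formula (\ref{rep}). The maps in (\ref{split}) do not depend on $i$. Therefore the terms that contain only mean values add up to the image of $m_P(b)$, whose trace norm is at most $C|P|\,|m_P(b)|$. Hence
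\[
\begin{split}
N(b,3P)\le{}&C|P|\,|m_P(b)|\\
&+C\eta|P|\sum_is_i\big(|\av{U_i^b}_P|+[U_i^b]_{LP}\big)\big(|\av{V_i^b}_P|+[V_i^b]_{LP}\big).
\end{split}
\]
By (\ref{sum}) and (\ref{mP}),
\begin{equation}\label{N1}
\sum_{P\in\mathcal G}N(b,3P)\le C\eta .
\end{equation}

Next, let $\mathcal R\subset\mathcal P$ be any family of total measure $\nu$. The cubes $3P$ lie in $2Q$ and have bounded overlap. So (\ref{rep}), the Cauchy inequality and (\ref{small}) give
\begin{equation}\label{N2}
\sum_{P\in\mathcal R}N(b,3P)\le C\nu^\gamma .
\end{equation}
For $\mathcal R=\mathcal P\setminus\mathcal G$ the right-hand side is at most $C\theta^\gamma\le C\eta$. Thus (\ref{N1}) holds with $\mathcal P$ in place of $\mathcal G$. Let $J=2^{kd}$ be the number of cubes in $\mathcal P$. Taking the geometric mean of the two bounds, we see that for every admissible $b$, any family of $j$ cubes of $\mathcal P$ contains a cube $P$ with
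\begin{equation}\label{N3}
N(b,3P)\le C\sqrt\eta\;\frac1j\Big(\frac jJ\Big)^{\gamma/2}.
\end{equation}

Now start from $b=a$ and treat the cubes of $\mathcal P$ one at a time. When $j$ cubes remain, choose among them a cube $P$ that satisfies (\ref{N3}) for the current matrix $b$. On $P$ this matrix still equals $a$. Apply the induction hypothesis to $(b,P)$ in place of $(a,Q)$. The new matrix is again admissible, and $F$ increases by at most $C_02^{-n}N(b,3P)$. After $J$ steps we have a $\theta_0$-replacement $b$ of depth $n+1$ in $Q$, and
\[
F(b)-F(a)\le C_02^{-n}\,C\sqrt\eta\,\sum_{j=1}^J\frac1j\Big(\frac jJ\Big)^{\gamma/2}\le C_02^{-n}\,C\sqrt\eta .
\]
The last constant does not depend on $J$ or $\eta$. We fix $\eta$ so that $C\sqrt\eta\le1/2$, and obtain (\ref{one}) for $n+1$. The lemma is proved.

\section{Estimate for all data and its corollaries}

From now on $\eta$ is fixed as in Lemma \ref{L4}, so that $K$ is also a constant.

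\pt{6.1. Proof of Theorem \ref{T2}.} Let $|Q|=1$, $O=3Q$ and $\delta\in(0,1]$.

\medskip
$1^\circ$ \emph{Reduction to finitely many data.} Let $X$ be the Hilbert space of $a$-fields in $O$, with the norm of $L^2(O)$. Write $U\in X$ as $\nabla^mu$, with $u$ orthogonal to the polynomials of degree less than $m$. Then $\|u\|_{H^1(O)}\le C\|U\|_O$. Divide $2Q$ into equal cubes of side comparable to $\delta$. If $u$ has zero mean on each of them, then the Poincar\'e inequality and (\ref{CM}) give
\begin{equation}\label{tail}
\|U\|_Q\le C\delta\|U\|_O .
\end{equation}
Thus (\ref{tail}) holds on a closed subspace of $X$ of codimension at most $M$, where $M\le C\delta^{-d}$. Let $\{\nabla^mu_i\}$ be an orthonormal basis of its orthogonal complement. Define $\{\nabla^mv_l\}$ in the same way for $a^*$. In the symmetric case take $v_l=u_l$.

For $b\in\E'(O)$ equal to $a$ outside $Q$, put
\[
e_{il}(b)=\Lambda_b(u_i,v_l)-\Lambda_a(u_i,v_l).
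\]
By (\ref{id}) and (\ref{pert}),
\[
|\Lambda_b(\vp,\psi)-\Lambda_a(\vp,\psi)|\le C\|U_a[\vp]\|_Q\|U_{a^*}[\psi]\|_Q .
\]
It follows that $|e(b)|\le CM$. Decomposing both fields and using (\ref{tail}), we also get
\begin{equation}\label{red}
|\Lambda_b(\vp,\psi)-\Lambda_a(\vp,\psi)|\le C\big(|e(b)|+\delta\big)\|\nabla^m\vp\|_O\|\nabla^m\psi\|_O .
\end{equation}

\medskip
$2^\circ$ \emph{Cancellation of errors.} Fix integers $n,k\ge1$ and let $J=2^{kd}$. Starting from $b=a$, we treat the $J$ subcubes of $Q$ of generation $k$ one at a time. Let $b$ be the current matrix, and put
\[
g_P=\Big(\sum_i\|U_b[u_i]\|_{3P}^2\Big)^{1/2}\Big(\sum_l\|U_{b^*}[v_l]\|_{3P}^2\Big)^{1/2}.
\]
When $j$ subcubes remain, the sum of $g_P$ over them is at most $CM(j/J)^\gamma$, by (\ref{small}). Choose a remaining cube with
\[
g_P\le CM\,\frac1j\Big(\frac jJ\Big)^\gamma .
\]
Apply Lemma \ref{L4} to $(b,P)$ and to the functional
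\[
F(b')=\sum_{i,l}e_{il}(b)\,\Lambda_{b'}(u_i,v_l),
\]
whose coefficients are the errors made so far. In the symmetric case they form a symmetric matrix, as required. For this functional $N(b,3P)\le|e(b)|\,g_P\le CMg_P$. The lemma gives a matrix $b'$, which is a replacement of depth $n$ in $P$. The increment $\Delta=e(b')-e(b)$ satisfies
\[
e(b)\cdot\Delta=F(b')-F(b)\le C2^{-n}Mg_P,\qquad|\Delta|\le Cg_P,
\]
where the second bound follows from (\ref{id}) and (\ref{pert}). Therefore
\[
|e(b')|^2\le|e(b)|^2+C2^{-n}Mg_P+Cg_P^2 .
\]
We sum over the $J$ steps. Since $0<\gamma<1/2$, the final matrix $b$ satisfies
\begin{equation}\label{ee}
|e(b)|^2\le CM^2\Big(2^{-n}\sum_{j=1}^J\frac{j^{\gamma-1}}{J^\gamma}+\sum_{j=1}^J\frac{j^{2\gamma-2}}{J^{2\gamma}}\Big)\le CM^2\big(2^{-n}+J^{-2\gamma}\big).
\end{equation}

\medskip
$3^\circ$ \emph{Removal of the small patches.} Put $j_0=k+2Kn$. Let $S$ be the complement in $Q$ of the patches of side at least $2^{-j_0}$. Up to a null set, $S$ is a union of subcubes of generation $j_0$. By the definition of depth, $|S|\le2^{-n}$. Redefine $b$ as $\lambda_0I$ on $S$. By (\ref{id}) and (\ref{small}), this changes $\Lambda_b(\vp,\psi)$ by at most $C2^{-\gamma n}\|\nabla^m\vp\|_O\|\nabla^m\psi\|_O$. The new matrix is constant on all subcubes of generation $j_0$.

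Since $M\le C\delta^{-d}$, we can choose $n,k\le C\ln(2/\delta)$ so that the right-hand side of (\ref{ee}) is at most $\delta^2$ and $2^{-\gamma n}\le\delta$. By (\ref{red}), we have obtained the accuracy $C\delta$ with $j_0\le C_2\ln(2/\delta)$. Given $j$, take $\delta=2\exp(-j/C_2)$ if this number is at most $1$. For the remaining, bounded, values of $j$ take $b=\lambda_0I$ in $Q$. This proves (\ref{loc}), and the theorem is proved.

\pt{6.2. Proof of Theorem \ref{T1}.} Let $j$ be the integer part of $\frac12\log_2(1/\e)$, and let $R=2^j\e$. Then $R\le\sqrt\e$ and $2^{-j}\le2\sqrt\e$. Split the cubes $Q=R(z+Y)$, $z\in\mathbb Z^d$, into $3^d$ families according to the residue of $z$ modulo $3$. Within one family the cubes $3Q$ do not overlap.

Starting from $a$, treat the families in turn. In every cube $Q$ of the current family, change the current matrix by Theorem \ref{T2}, with the above $j$. The hypotheses hold because the matrix on $Q$ is still $a$. After $3^d$ stages we obtain $\hat a\in\E'(\R^d)$, constant on the cells of side $\e$. The construction does not involve $\Omega$.

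It suffices to prove (\ref{main}) and (\ref{flux}) for the matrices $b$ and $b'$ before and after one stage. Let $u$ and $u'$ be the solutions of the two resolvent equations in $\Omega$, with $\|f\|_\Omega\le1$. Put $U=\nabla^mu$ and $U'=\nabla^mu'$. Take a function $g$ and a vector $\Psi$ with $\|g\|_\Omega+\|\Psi\|_{H^1(\Omega)}\le1$. Define $w\in H^m_0(\Omega)$ and $Z=\nabla^mw+\Psi$ by
\begin{equation}\label{dual}
\int_\Omega(b\nabla^m\chi\cdot Z+\chi w)\,dx=\int_\Omega g\chi\,dx\qquad\forall\chi\in H^m_0(\Omega).
\end{equation}
The norms of $u,u',w$ in $H^m(\Omega)$ are at most $C$. Take $\chi=u'-u$ in (\ref{dual}), and test the equations for $u$ and $u'$ with $w$. Subtraction gives
\begin{equation}\label{dif}
\int_\Omega(b'U'-bU)\cdot\Psi\,dx-\int_\Omega g(u'-u)\,dx=\int_\Omega(b'-b)U'\cdot Z\,dx .
\end{equation}
The right-hand side is a sum of integrals over the sets $Q\cap\Omega$, where $Q$ runs through the current family.

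Suppose that $O=3Q\subset\Omega$. Let $\psi$ be the sum of $w$ and a polynomial, chosen so that $\nabla^m\psi=\nabla^mw+\av\Psi_O$. The energy estimate and the Poincar\'e inequality in $O$ give
\[
\|U'-U_{b'}[u']\|_O\le CR^m\|f-u'\|_O,
\]
\[
\|Z-U_{b^*}[\psi]\|_O\le CR\|\nabla\Psi\|_O+CR^m\|g-w\|_O .
\]
In $O$ the matrices $b$ and $b'$ differ only on $Q$. By (\ref{id}) and (\ref{loc}),
\[
\Big|\int_Q(b'-b)U_{b'}[u']\cdot U_{b^*}[\psi]\,dx\Big|\le C2^{-\kappa_0j}\|U'\|_O\|\nabla^m\psi\|_O .
\]
The cubes $O$ do not overlap. Summing with the Cauchy inequality, we find that these cubes contribute at most $C(2^{-\kappa_0j}+R)$ to (\ref{dif}).

If $\Omega=\R^d$, there are no other cubes. If $\Omega$ is a bounded Lipschitz domain, the remaining sets $Q\cap\Omega$ lie in a boundary layer of measure at most $CR$. Choose $r\in(2,q_\Omega]$ so that $L^2(\Omega)\subset W^{-m,r}(\Omega)$. The Meyers estimate gives $\|U'\|_{L^r(\Omega)}\le C$. Hence the layer contributes at most $CR^{1/2-1/r}$.

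Thus (\ref{dif}) is at most $C\e^\kappa$ in absolute value, with some $\kappa>0$. Taking $\Psi=0$ we obtain (\ref{main}), and taking $g=0$ we obtain (\ref{flux}). The theorem is proved.

\section{Some remarks}

\pt{1.} A power of $\e$ is the right form of the estimate. Let $\lambda_0<\lambda_1$. In one cell inside $\Omega$, let $a=\lambda_0I$ on one half and $a=\lambda_1I$ on the other. Let $\hat a\in\E'$ be constant on this cell. Take a smooth bump $\vp$ of width comparable to $\e$, with $\|\vp\|_\Omega=1$, supported in one of the halves. For at least one of the two positions, $|((\hat A-A)\vp,\vp)|\ge c\e^{-2m}$. On the other hand,
\[
((\hat A-A)\vp,\vp)=\Big(\big((A+1)^{-1}-(\hat A+1)^{-1}\big)(A+1)\vp,\;(\hat A^*+1)\vp\Big),
\]
and both $(A+1)\vp$ and $(\hat A^*+1)\vp$ have $L^2$-norm at most $C\e^{-2m}$. So the left-hand side of (\ref{main}) is at least $c\e^{2m}$ for every choice of $\hat a$.

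Our exponent $\kappa$ comes from compactness and is not explicit. We do not know its best value, or whether the theorem holds with $\sigma=0$.

\pt{2.} As in the periodic case, approximation in the $H^m$-norm needs a corrector. Let $u=(A+1)^{-1}f$, $\hat u=(\hat A+1)^{-1}f$ and $\rho\ge1$. Then
\[
u-\rho(A+\rho)^{-1}\hat u=(A+\rho)^{-1}\big(f-u+\rho(u-\hat u)\big),
\]
and $\|(A+\rho)^{-1}\|_{L^2\to H^m}\le C\rho^{-1/2}$. With $\rho=\e^{-\kappa}$, estimate (\ref{main}) gives
\[
\|(A+1)^{-1}-\rho(A+\rho)^{-1}(\hat A+1)^{-1}\|_{L^2(\Omega)\to H^m(\Omega)}\le C\e^{\kappa/2}.
\]
The operator $\rho(A+\rho)^{-1}$, which restores the fine structure, acts at the small scale $\rho^{-1/(2m)}$.

\pt{3.} Let $\Omega$ be a bounded Lipschitz domain. Rounding the values of $\hat a$, we obtain from Theorem \ref{T1} a $\delta$-net for the resolvents of the whole class $\E$. It consists of operators whose coefficients are constant on cells of side $c\delta^{1/\kappa}$. This is the quantitative form of $G$-compactness.

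The theorem also applies to optimal design. Let $\mathcal J$ be a Lipschitz functional on $L^2(\Omega)$, and fix $f$. The infimum of $\mathcal J(\hat u)$ over the matrices of $\E'$ that are constant on $\e$-cells exceeds the infimum of $\mathcal J(u)$ over all of $\E$ by at most $C\e^\kappa$. No information on the optimal microstructure is needed.

\pt{4.} The proof uses only (G1)--(G3) and the standard estimates of Sections 3.1 and 4, so it applies without change to systems satisfying (\ref{ell}).

Condition (\ref{ell}) is pointwise. For $m\ge2$ it is stronger than the integral coerciveness assumed in \cite{P}. We need it so that matrices glued together from different pieces remain elliptic. It covers both examples given in \cite{P}, the plate operator and the operator $\Delta\alpha(x)\Delta$ with $\alpha\ge\alpha_0>0$. For the latter, add to the integrand the expression $\alpha_0\big(\sum_{i,j}D_iD_ju\,D_iD_j\vp-\Delta u\,\Delta\vp\big)$, whose integral vanishes on $H^2_0$. Operators that are coercive only in the integral sense, and lower order terms with variable coefficients, are not treated here.

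\end{document}
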